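\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ $\Box$\medskip}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\QV}{\langle B\rangle}
\newcommand{\AG}{\mathcal{A}_G}
\newcommand{\Ws}{W_G^{1,2;p}}
\newcommand{\Ww}{W_{\mathcal{A}_G}^{\frac12,1;p}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\D}{\mathbf{D}}

\begin{document}

\title{\textbf{$G$-Sobolev Spaces, Backward SDE and Path Dependent PDE:\\
a Short Proof by Deleting Increments}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Peng and Song identified the solutions of the backward SDE
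\[
Y_t=\xi+\int_t^Tf(s,Y_s,Z_s,\eta_s)ds-\int_t^TZ_s\cdot dB_s-(K^\eta_T-K^\eta_t),
\]
where $B$ is a $G$-Brownian motion and
$dK^\eta=\frac12\eta:d\QV-G(\eta)dt$, with the solutions in the $G$-Sobolev
space $\Ws(0,T)$ of
\[
D_tu+G(D_x^2u)+f(t,u,D_xu,D_x^2u)=0,\qquad u_T=\xi .
\]
The hard step is to separate integrals against $dt$ from integrals against
$d\QV$. Earlier proofs of this step construct oscillating volatility controls
or study an auxiliary nonlinear PDE. We derive it in less than a page from the
independence of increments, by deleting from a test variable the increments of
$B$ on a sparse set of times. The proof works in any dimension and without
ellipticity, provided that $G(a)+G(-a)>0$ for $a\neq0$. This condition is
necessary for the Sobolev norm to be closable. For uniformly elliptic $G$ we
also prove the correspondence for weak solutions.
\end{abstract}

\textbf{MSC-classification}: 60H10, 60H30, 60G44, 60G65, 35K55.

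\section{Introduction}

Path dependent PDEs are meant to do for general backward SDEs what parabolic
equations do for Markovian ones. Their model is the $G$-heat equation
$\partial_t\varphi+G(\partial_x^2\varphi)=0$, from which Peng constructed the
$G$-expectation and the $G$-Brownian motion $B$. In dimension one,
$G(a)=\frac12(\overline\sigma^2a^+-\underline\sigma^2a^-)$. For a smooth
function $\varphi$, the process $u_t=\varphi(t,B_t)$ satisfies
\begin{equation}\label{ito0}
u_t=u_0+\int_0^tD_su\,ds+\int_0^tD_xu\,dB_s+\frac12\int_0^tD_x^2u\,d\QV_s ,
\end{equation}
where the integrands are the partial derivatives of $\varphi$ along the path.

Under the Wiener measure $\QV_t=t$, so the first and last integrands in
(\ref{ito0}) cannot be recovered separately from $u$. When
$\underline\sigma<\overline\sigma$ they can. On this fact Peng and Song
\cite{PS} built a Sobolev space $\Ws(0,T)$ of processes with three well defined
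derivatives. Their main theorem, \cite[Theorem 4.8]{PS}, matches the solutions
of a fully nonlinear path dependent PDE in this space with those of a backward
SDE. We give a simpler proof of that theorem (Theorem \ref{main} below),
including the construction of the space and the uniqueness result behind it.

The main point is that a nonzero increasing process $A_t=\int_0^t\eta_sds$, with
$\eta\in M_G^1(0,T)$, cannot satisfy $dA\le-dK$ for a non-increasing
$G$-martingale $K$. Here is the idea. Take a finely spread set of times $J$ of
density $1/m$, and delete from a test variable $\xi$ the increments of $B$ over
$J$. For large $m$ this hardly changes $\xi$. The martingale generated by the
new variable $\xi^J$ is constant on each interval of $J$, while $\int1_JdK$
moves only on those intervals. Their sum is therefore a $G$-martingale,
although sums of $G$-martingales usually are not. Thus
\[
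\E[\xi^J]=\E\Big[\xi^J+m\int_JdK\Big]\le\E\Big[\xi^J-m\int_JdA\Big].
\]
In the limit $\E[\xi]\le\E[\xi-A_T]$, and the choice $\xi=A_T$ gives $A_T=0$.

The rest of the theorem is the statement that every $G$-It\^o process belongs to
$\Ws(0,T)$. In \cite{PS} it is proved by approximating $\QV$ with sums of
squares. We read it off from the derivatives of three explicit processes.

Peng and Song take the uniqueness of (\ref{ito0}) from Song \cite{S12}. That
proof approximates volatility controls by step controls in feedback form, and
then makes them oscillate without changing the law of $B$ on a grid. Peng, Song
and Zhang \cite{PSZ} treat a class of non-degenerate multi-dimensional $G$
through viscosity solutions of an averaged equation. The closest work to ours is
Song \cite{S19}, who proved, for $0<\underline\sigma<\overline\sigma$, that a
nonzero non-increasing $G$-martingale has no density in $M_G^1(0,T)$. He
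approximates $K$ by martingales $K^\gamma$, steers the volatility so that $K$ is
almost flat on $J$, compensates the variance outside $J$, and passes to a weak
limit of laws. His recent paper \cite{S26} extends the result by the same
construction.

Several of our ingredients come from these papers. The periodic sets $J$, the
averaging property (\ref{avg}) and the plan of exploiting $K$ on $J$ only are
Song's \cite{S12,S19}. So is the reduction of the uniqueness of (\ref{ito0}) to
a statement on non-increasing $G$-martingales \cite[Remark 3.12]{S19}. The
passage to $\eta^+$ occurs in \cite[Lemma 5.9]{PS}. The new ingredient is Lemma
\ref{delete}, which changes the test variable rather than the law. With it the
proof of the main theorem needs no construction of controls, no weak
convergence, no PDE estimate and no martingale representation.

Section 2 fixes the notation and lists the basic facts that we use. Section 3
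contains the deletion argument, and Section 4 the Sobolev space and the main
theorem. In Section 5 we prove the companion result on weak solutions,
\cite[Theorem 5.5]{PS}. It needs one approximation lemma, proved in the
Appendix.

\section{Definitions and notation}

Fix $T>0$, $p>1$ and $d\ge1$. Let $B$ be the canonical process on
$\Omega_T=C_0([0,T];\R^d)$. For symmetric matrices $a,b\in\mathbb S(d)$ write
$a:b=\mathrm{tr}(ab)$. Let $G:\mathbb S(d)\to\R$ be monotone and sublinear, and
let $\E$ and $\E_t$ be the $G$-expectation and its conditional version.

The space $L_{ip}(\Omega_t)$ consists of the variables
$\varphi(B_{t_1},\dots,B_{t_k})$ with $t_i\le t$ and $\varphi$ bounded and
Lipschitz. Its completion for $\E[|\cdot|^q]^{1/q}$, $q\ge1$, is
$L_G^q(\Omega_t)$. A \emph{step process} is a finite sum of processes
$\xi1_{(r,s]}$ with $\xi\in L_{ip}(\Omega_r)$. Completing the step processes for
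the norms
\[
\|\eta\|_{M_G^q}=\E\Big[\int_0^T|\eta_s|^qds\Big]^{1/q},\qquad
\|\eta\|_{H_G^q}=\E\Big[\Big(\int_0^T|\eta_s|^2ds\Big)^{q/2}\Big]^{1/q}
\]
gives $M_G^q=M_G^q(0,T)$ and $H_G^q=H_G^q(0,T)$. Bounded smooth coefficients, as
in \cite{PS}, give the same completions. We use the same symbols for vector and
matrix valued processes. These spaces are stable under Lipschitz maps and are
contained in $M_G^1$. Equalities and inequalities between their elements hold
up to a process of norm zero.

A \emph{$G$-martingale} is a process with $K_t\in L_G^1(\Omega_t)$ and
$\E_s[K_t]=K_s$ for $s\le t$. Non-increasing $G$-martingales are understood to
be continuous and to start from $0$. We use the following basic facts; see
\cite{P08,P10}, and \cite{DHP} for (P3).

\begin{description}
\item[(P1)] The map $\E_t:L_G^1(\Omega_T)\to L_G^1(\Omega_t)$ is monotone and
sublinear, $\E_0=\E$, and $\E_s\E_t=\E_s$ for $s\le t$. If
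$X\in L_G^1(\Omega_t)$ and $0\le\phi\in L_{ip}(\Omega_t)$, then
$\E_t[X+\phi Y]=X+\phi\E_t[Y]$.

\item[(P2)] (Independent increments.) Let $0=s_0<\dots<s_N=T$ and
$\Delta_i=B_{s_i}-B_{s_{i-1}}$. For bounded Lipschitz $\psi$,
\[
\E_{s_i}[\psi(\Delta_1,\dots,\Delta_N)]
=\E[\psi(x_1,\dots,x_i,\Delta_{i+1},\dots,\Delta_N)]
\big|_{x_1=\Delta_1,\dots,x_i=\Delta_i}.
\]

\item[(P3)] We have $\E=\sup_{P\in\mathcal P}E_P$ for a family $\mathcal P$ of
laws under which $B$ is a martingale. Under each of them, $\QV$ and the
integrals against $B$ are the classical ones. Pathwise statements are meant
$P$-a.s.\ for every $P\in\mathcal P$.

\item[(P4)] For $\mathbb S(d)$-valued $\gamma\in M_G^1$, the process
\[
K_t^\gamma:=\frac12\int_0^t\gamma_s:d\QV_s-\int_0^tG(\gamma_s)ds
\]
is a non-increasing $G$-martingale. In particular
$d\,\mathrm{tr}\QV_t\le2G(\mathrm{Id})dt$.
\end{description}

\begin{definition}[\cite{PS}]
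A \emph{cylinder process} is a process, continuous in $t$ for every path, which
on each interval $(t_k,t_{k+1}]$ of some partition of $[0,T]$ has the form
\[
u_t=\varphi_k(t,B_t;B_{t_1},\dots,B_{t_k}).
\]
Here $\varphi_k(t,x;x_1,\dots,x_k)$ is smooth and all its derivatives have
polynomial growth. The processes $D_tu$, $D_xu$, $D_x^2u$ are obtained by
replacing $\varphi_k$ with $\partial_t\varphi_k$, $\partial_x\varphi_k$,
$\partial_x^2\varphi_k$. The linear space of cylinder processes is denoted by
$\mathcal C^\infty$, and its completion for $\E[\sup_t|u_t|^p]^{1/p}$ by
$S_G^p$.
\end{definition}

The derivatives of a cylinder process lie in $M_G^p\cap H_G^p$, as one sees by
freezing time on a fine grid and truncating. An element $u$ of $S_G^p$ is a
continuous process with $u_t\in L_G^p(\Omega_t)$. In particular $u_0$ is a
constant.

\section{Time integrals and non-increasing $G$-martingales}

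Let $J\subset(0,T]$ be a finite union of intervals $(r,s]$, of total length
$|J|$. For $\xi=\varphi(B_{t_1},\dots,B_{t_k})\in L_{ip}(\Omega_T)$ put
\[
\xi^J:=\varphi\Big(\int_0^{t_1}1_{J^c}\,dB,\dots,\int_0^{t_k}1_{J^c}\,dB\Big).
\]
Since $\varphi$ is Lipschitz and
$\E[|\int_0^t1_JdB|^2]\le2G(\mathrm{Id})|J|$, we have
\begin{equation}\label{close}
\E[|\xi-\xi^J|]\le C_\xi|J|^{1/2},
\end{equation}
with $C_\xi$ independent of $J$.

\begin{lemma}\label{delete}
For every $G$-martingale $K$,
\[
\E\Big[\xi^J+\int_JdK\Big]=\E[\xi^J],
\]
where $\int_JdK$ is the sum of the increments of $K$ over the intervals of $J$.
\end{lemma}

\begin{proof}
Take a partition $0=s_0<\dots<s_N=T$ containing the $t_j$ and the endpoints of
$J$. Set $Y_i=\E_{s_i}[\xi^J]$ and $L_i=\int_{J\cap(0,s_i]}dK$. Both sequences
are martingales for $(\E_{s_i})$, and at each step one of them stays constant.
Indeed, if $(s_{i-1},s_i]$ is disjoint from $J$, then $L_i=L_{i-1}$. If it is
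contained in $J$, then $\xi^J$ does not involve $\Delta_i$. By (P2), neither
does $Y_i$, so $Y_i=\E_{s_{i-1}}[Y_i]=Y_{i-1}$. In both cases (P1) gives
\[
\E_{s_{i-1}}[Y_i+L_i]=Y_{i-1}+L_{i-1}.
\]
Hence $\E[Y_N+L_N]=Y_0$.
\end{proof}

We apply this to the sets
\[
J_{m,n}=\bigcup_{k=0}^{n-1}\Big(\frac{kT}{n},\frac{kT}{n}+\frac{T}{mn}\Big],
\qquad|J_{m,n}|=\frac Tm .
\]
For fixed $m$ and every $\eta\in M_G^1$,
\begin{equation}\label{avg}
\lim_{n\to\infty}\E\Big[\Big|m\int_{J_{m,n}}\eta_sds-\int_0^T\eta_sds\Big|\Big]=0 .
\end{equation}
This holds for step processes, because the integral of $m1_{J_{m,n}}-1$ over any
interval is at most $T/n$ in absolute value. It extends to $M_G^1$ by density,
because $|m1_{J_{m,n}}-1|\le m$.

\begin{proposition}\label{key}
Let $K$ be a non-increasing $G$-martingale and $\eta\in M_G^1$. If the process
$\int_0^t\eta_sds+K_t$ is non-increasing, then $\eta\le0$.
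\end{proposition}

\begin{proof}
As measures on $[0,T]$ we have $dK\le-\eta\,ds$ and $dK\le0$, hence
$dK\le-\eta^+ds$. Let $\xi\in L_{ip}(\Omega_T)$ and $J=J_{m,n}$. Lemma
\ref{delete}, applied to the $G$-martingale $mK$, gives
\[
\E[\xi^J]=\E\Big[\xi^J+m\int_JdK\Big]\le\E\Big[\xi^J-m\int_J\eta_s^+ds\Big].
\]
By (\ref{close}),
\begin{equation}\label{core}
\E[\xi]\le\E\Big[\xi-m\int_{J_{m,n}}\eta_s^+ds\Big]+2C_\xi\sqrt{T/m}.
\end{equation}
Put $A=\int_0^T\eta_s^+ds\in L_G^1(\Omega_T)$. Let $n\to\infty$, using
(\ref{avg}), and then $m\to\infty$. We get $\E[\xi]\le\E[\xi-A]$. Both sides are
continuous in $\xi$ for the norm of $L_G^1(\Omega_T)$, so we may take $\xi=A$.
Thus $\E[A]\le0$, that is, $\eta^+=0$.
\end{proof}

\begin{remark}\rm
The argument also gives the uniqueness assertion of \cite[Theorem 4.3]{S26}. Let
$R=L-K$ be a difference of non-increasing $G$-martingales. With
$J=J_{m,n}\cap(0,t]$, suppose that $m\int_JdR\to R_t$ in $L_G^1$ as
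$n\to\infty$, for all $m$ and $t$. Since $\int_JdK\le-(\int_JdR)^+$, inequality
(\ref{core}) holds with $(\int_JdR)^+$ in place of the integral of $\eta^+$.
Hence $R_t^+=0$, and by symmetry $K=L$.
\end{remark}

\section{Sobolev spaces under $G$-expectation}

From now on we assume
\begin{equation}\label{N}
G(a)+G(-a)>0\quad\text{for all }a\in\mathbb S(d)\setminus\{0\}.
\end{equation}
For $d=1$ this says $\overline\sigma>\underline\sigma\ge0$, which is the setting
of \cite[Section 4]{PS}.

\subsection{The space $\Ws(0,T)$}

\begin{definition}[\cite{PS}]
The space $\Ws=\Ws(0,T)$ is the completion of $\mathcal C^\infty$ for the norm
given by
\[
\|u\|_{\Ws}^p=\E\Big[\sup_{t}|u_t|^p+\int_0^T(|D_su|^p+|D_x^2u|^p)ds
+\Big(\int_0^T|D_xu|^2ds\Big)^{p/2}\Big].
\]
\end{definition}

We must show that this completion is a space of processes. Let
$\mathcal X=\R\times M_G^p\times H_G^p\times M_G^p$, where the last three
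factors take values in $\R$, $\R^d$ and $\mathbb S(d)$. For
$e=(c,\zeta,v,w)\in\mathcal X$ and $u\in\mathcal C^\infty$ set
\begin{align*}
\I(e)_t&=c+\int_0^t\zeta_sds+\int_0^tv_s\cdot dB_s+\frac12\int_0^tw_s:d\QV_s,\\
\D u&=(u_0,D_tu,D_xu,D_x^2u)\in\mathcal X .
\end{align*}
It\^o's formula and the Burkholder--Davis--Gundy inequality, applied under each
$P\in\mathcal P$, give
\begin{equation}\label{ito}
\I(\D u)=u,\qquad\E\big[\sup_t|\I(e)_t|^p\big]\le C\|e\|_{\mathcal X}^p .
\end{equation}

\begin{lemma}\label{inj}
The map $\I$ is injective. Moreover, if $v\in H_G^p$ and $\int v\cdot dB$ has
finite variation, then $v=0$.
\end{lemma}

\begin{proof}
Suppose first that $\int\zeta\,ds+\frac12\int w:d\QV=0$ with
$\zeta,w\in M_G^1$. This can be written as
\[
\int_0^t\big(\zeta_s+G(w_s)\big)ds+K_t^w=0 .
\]
Proposition \ref{key} gives $\zeta+G(w)\le0$. Applied to $(-\zeta,-w)$, it gives
$-\zeta+G(-w)\le0$. Adding and using (\ref{N}), we get $w=0$, and then
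$\zeta=0$.

If the continuous local martingale $\int v\cdot dB$ has finite variation, its
quadratic variation $\int vv^\top:d\QV$ vanishes. So does
$\int\tilde w:d\QV$, where $\tilde w=vv^\top/(1+|v|)$. As a Lipschitz function
of $v$, the process $\tilde w$ lies in $M_G^1$. By the first paragraph
$\tilde w=0$, so $v=0$.

Finally, if $\I(c,\zeta,v,w)=0$, then $c=0$, the second paragraph gives $v=0$,
and the first gives $\zeta=w=0$.
\end{proof}

\begin{lemma}\label{dense}
The subspace $\D(\mathcal C^\infty)$ is dense in $\mathcal X$.
\end{lemma}

\begin{proof}
Let $\theta=\xi1_{(r,s]}$, where $\xi\in L_{ip}(\Omega_r)$ is given by a smooth
function with bounded derivatives of all orders. By mollification, such
processes span a dense subspace of $M_G^p$ and of $H_G^p$. Put
$X_t=B_{t\wedge s}-B_{t\wedge r}$. For $b\in\R^d$ and $a\in\mathbb S(d)$ we have
the following cylinder processes:
\[
\begin{array}{ll}
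u_t=\xi\,(t\wedge s-t\wedge r),\qquad&\D u=(0,\theta,0,0),\\[2pt]
u_t=\xi\,b\cdot X_t,&\D u=(0,0,\theta b,0),\\[2pt]
u_t=\frac12\xi\,X_t\cdot aX_t,&\D u=(0,0,\theta aX,\theta a).
\end{array}
\]
The constants and the first two lines show that the closure of
$\D(\mathcal C^\infty)$ contains the first three factors of $\mathcal X$. In
particular it contains $(0,0,\theta aX,0)$. Subtracting this from the third line
gives $(0,0,0,\theta a)$, and hence the fourth factor.
\end{proof}

\begin{proposition}\label{iso}
The Sobolev norm is closable in $S_G^p$, so that $\Ws\subset S_G^p$. The map
$\I$ is an isomorphism of $\mathcal X$ onto $\Ws$, and its inverse is the
continuous extension of $\D$. In other words, $\Ws$ consists of the processes
$u=\I(c,\zeta,v,w)$, and for these
\[
D_tu=\zeta,\qquad D_xu=v,\qquad D_x^2u=w .
\]
\end{proposition}

\begin{proof}
By (\ref{ito}), the norms $\|u\|_{\Ws}$ and $\|\D u\|_{\mathcal X}$ are
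equivalent on $\mathcal C^\infty$. By Lemma \ref{dense}, $\D$ therefore extends
to an isomorphism of the completion onto $\mathcal X$. Again by (\ref{ito}), the
natural map from the completion to $S_G^p$ is $\I\circ\D$. It is injective by
Lemma \ref{inj}, and this is what closability means.
\end{proof}

\begin{remark}\rm
Condition (\ref{N}) cannot be weakened. If $G(a)+G(-a)=0$ for some $a\ne0$, the
non-increasing processes $K^a$ and $K^{-a}$ have sum zero. Hence
$\I(0,-G(a),0,a)=K^a=0$. Lemma \ref{dense} does not use (\ref{N}), so the norm
is not closable.
\end{remark}

\subsection{The correspondence with backward SDEs}

Let $\xi\in L_G^p(\Omega_T)$, and let $f(t,\omega,y,z,a)$ be a real function of
$(t,\omega)$ and $(y,z,a)\in\R\times\R^d\times\mathbb S(d)$. The backward SDE
asks for $(Y,Z,\eta)\in S_G^p\times H_G^p\times M_G^p$ with
\begin{equation}\label{bsde}
Y_t=\xi+\int_t^Tf(s,Y_s,Z_s,\eta_s)ds-\int_t^TZ_s\cdot dB_s-(K_T^\eta-K_t^\eta),
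\quad t\in[0,T].
\end{equation}
The path dependent PDE asks for $u\in\Ws$ with
\begin{equation}\label{ppde}
D_tu+G(D_x^2u)+f(t,u,D_xu,D_x^2u)=0,\qquad u_T=\xi .
\end{equation}
We impose on $f$ only the condition used in \cite{PS}.

\medskip
\noindent\textbf{Assumption.} The process $f(\cdot,Y,Z,\eta)$ lies in $M_G^p$
whenever $(Y,Z,\eta)\in S_G^p\times H_G^p\times M_G^p$.

\begin{theorem}\label{main}
If $(Y,Z,\eta)$ solves (\ref{bsde}), then $u=Y$ belongs to $\Ws$, with $D_xu=Z$
and $D_x^2u=\eta$. A process $u\in\Ws$ solves (\ref{ppde}) if and only if
$(u,D_xu,D_x^2u)$ solves (\ref{bsde}). Thus $u\mapsto(u,D_xu,D_x^2u)$ is a
bijection between the two sets of solutions.
\end{theorem}

\begin{proof}
Written forward in time, (\ref{bsde}) says that $Y_T=\xi$ and
\[
Y=\I\big(Y_0,\,-f(\cdot,Y,Z,\eta)-G(\eta),\,Z,\,\eta\big).
\]
The argument of $\I$ lies in $\mathcal X$ by the Assumption. By Proposition
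\ref{iso}, this identity holds if and only if $Y\in\Ws$ and
\[
D_xY=Z,\qquad D_x^2Y=\eta,\qquad D_tY=-f(\cdot,Y,Z,\eta)-G(\eta).
\]
All the assertions follow.
\end{proof}

\section{Weak solutions in $\Ww(0,T)$}

In this section $f$ does not depend on its matrix argument. Besides (\ref{N}),
we assume uniform ellipticity: for some $\kappa>0$,
\begin{equation}\label{ell}
G(a)-G(b)\ge\kappa\,\mathrm{tr}(a-b)\quad\text{whenever }a\ge b .
\end{equation}
For $d=1$ this means $\underline\sigma>0$. The condition is not displayed in
\cite[Theorem 5.5]{PS}, but it is a standing hypothesis of \cite{S11b}, on which
that theorem relies. We use it only through Lemma \ref{approx}.

\subsection{The weak space}

For $u\in\Ws$ put $\AG u=D_tu+G(D_x^2u)$. Then
\begin{equation}\label{split}
u_t=u_0+\int_0^t\AG u\,ds+\int_0^tD_xu\cdot dB_s+K_t^{D_x^2u}.
\end{equation}
Consider on $\Ws$ the metric $\rho$ given by
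\[
\rho(u,\bar u)^p=\E\Big[\sup_t|u_t-\bar u_t|^p+\int_0^T|\AG u-\AG\bar u|^pds
+\Big(\int_0^T|D_xu-D_x\bar u|^2ds\Big)^{p/2}\Big].
\]
Following \cite{PS}, let $\Ww(0,T)$ be the set of limits in $S_G^p$ of
$\rho$-Cauchy sequences $(u^n)$. For $\eta\in M_G^p$, let $\Ww(\eta)$ be the set
of limits of those sequences which satisfy $\AG u^n+\eta=0$ for all $n$. Write
$\mathcal K^p$ for the set of non-increasing $G$-martingales in $S_G^p$. It is
closed, since each $\E_t$ is continuous on $L_G^1(\Omega_T)$.

\begin{proposition}\label{weak}
The space $\Ww(0,T)$ consists of the processes
\begin{equation}\label{gen}
u_t=c+\int_0^t\beta_sds+\int_0^tv_s\cdot dB_s+K_t,\qquad
c\in\R,\ \beta\in M_G^p,\ v\in H_G^p,\ K\in\mathcal K^p .
\end{equation}
This decomposition is unique, and $\AG u^n\to\beta$, $D_xu^n\to v$ along every
$\rho$-Cauchy sequence with limit $u$. Setting $\AG u:=\beta$ and $D_xu:=v$, we
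have $u\in\Ww(\eta)$ if and only if $\AG u+\eta=0$.
\end{proposition}

\begin{proof}
Take two decompositions of $u$. Clearly $c=c'$, and Lemma \ref{inj} gives
$v=v'$. Then $\int(\beta-\beta')ds+K=K'$ is non-increasing, so $\beta\le\beta'$
by Proposition \ref{key}. By symmetry $\beta=\beta'$, and hence $K=K'$.

Along a $\rho$-Cauchy sequence, the left side of (\ref{split}) and the first
three terms on the right converge in $S_G^p$. So does the last term, and its
limit lies in $\mathcal K^p$. This gives (\ref{gen}) with $\beta=\lim\AG u^n$
and $v=\lim D_xu^n$.

Conversely, let $u$ be given by (\ref{gen}). By Lemma \ref{approx} there are
$\gamma^n\in M_G^p$ with $K^{\gamma^n}\to K$ in $S_G^p$. The processes
$u^n=\I(c,\beta-G(\gamma^n),v,\gamma^n)$ satisfy $\AG u^n=\beta$, $D_xu^n=v$ and
$u^n-u=K^{\gamma^n}-K$. Hence $u\in\Ww(-\beta)$.
\end{proof}

The uniqueness part, for $d=1$, is due to Song \cite[Theorem 3.10]{S19}.

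\subsection{Path dependent PDEs in the weak space}

A process $u\in\Ww(0,T)$ is a \emph{weak solution} of (\ref{ppde}) if $u_T=\xi$,
the process $\eta=f(\cdot,u,D_xu)$ lies in $M_G^p$, and $u\in\Ww(\eta)$. The
matching backward equation is that of Hu, Ji, Peng and Song \cite{HJPS}: find
$(Y,Z,K)\in S_G^p\times H_G^p\times\mathcal K^p$ with
\begin{equation}\label{bsde2}
Y_t=\xi+\int_t^Tf(s,Y_s,Z_s)ds-\int_t^TZ_s\cdot dB_s-(K_T-K_t).
\end{equation}
When $f(\cdot,Y,Z)\in M_G^p$, the requirement $K\in S_G^p$ follows from the
equation.

\begin{theorem}
(i) If $(Y,Z,K)$ solves (\ref{bsde2}) and $f(\cdot,Y,Z)\in M_G^p$, then $Y$ is a
weak solution of (\ref{ppde}) and $D_xY=Z$.

(ii) If $u$ is a weak solution of (\ref{ppde}), then $(u,D_xu,K)$ solves
(\ref{bsde2}), where
\[
K_t=u_t-u_0+\int_0^tf(s,u_s,D_xu)ds-\int_0^tD_xu\cdot dB_s .
\]
\end{theorem}

\begin{proof}
Equation (\ref{bsde2}) says that $Y_T=\xi$ and that $Y$ has the form (\ref{gen})
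with $\beta=-f(\cdot,Y,Z)$ and $v=Z$. Both parts now follow from Proposition
\ref{weak}.
\end{proof}

\section{Appendix: approximation of non-increasing $G$-martingales}

The lemma below is due to Song \cite[Theorem 5.4]{S11b}, and is used only in
Section 5. We include a proof, based on stability estimates of the kind used in
\cite{STZ,S11a}. It starts from Peng's representation of cylinder variables
\cite[Chapter IV]{P10}: under (\ref{ell}), for every $\xi\in L_{ip}(\Omega_T)$
there are $Z\in H_G^1$ and $\gamma\in M_G^1$ such that
\begin{equation}\label{peng}
\E_t[\xi]=\E[\xi]+\int_0^tZ_s\cdot dB_s+K_t^\gamma .
\end{equation}
This is It\^o's formula for the solutions of the $G$-heat equation that define
$\E_t[\xi]$.

\begin{lemma}\label{approx}
Under (\ref{ell}), the set $\{K^\gamma:\gamma\in M_G^p\}$ is dense in
$\mathcal K^p$.
\end{lemma}

\begin{proof}
Let $K\in\mathcal K^p$. The increments of $K\vee(-N)$ lie between those of $K$
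and $0$, so $K\vee(-N)$ is a non-increasing $G$-martingale. Its uniform distance
from $K$ is $(|K_T|-N)^+$, which tends to $0$ in $L_G^p$ as $N\to\infty$. We may
therefore assume $-N\le K\le0$.

Choose $\xi^n\in L_{ip}(\Omega_T)$ with values in $[-N,0]$ and
$\varepsilon_n:=\E[|\xi^n-K_T|]\to0$. Write (\ref{peng}) as
$X_t^n:=\E_t[\xi^n]=X_0^n+M_t^n+K_t^n$, with $K^n=K^{\gamma^n}$. Put
$V^n=X^n-K$ and $\delta_n=\sup_t|V_t^n|\le N$.

Fix $P\in\mathcal P$, and let $(\mathcal F_t)$ be the filtration of $B$,
completed under $P$. For $X\in L_G^1(\Omega_T)$ and
$0\le\phi\in L_{ip}(\Omega_t)$, (P1) and (P3) give
$E_P[\phi(X-\E_t[X])]\le0$. Hence $E_P[X|\mathcal F_t]\le\E_t[X]$. It follows
that $\E_t[|\xi^n-K_T|]$ is a nonnegative $P$-supermartingale, and it dominates
$|V_t^n|$. The maximal inequality along rational times gives
$P(\delta_n>\lambda)\le\varepsilon_n/\lambda$, so
\[
E_P[\delta_n^2]\le2N\varepsilon_n .
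\]
Since $M^n$ is a $P$-martingale,
$E_P[K_t^n-K_T^n|\mathcal F_t]=E_P[X_t^n-X_T^n|\mathcal F_t]\le N$. Therefore
\[
E_P[|K_T^n|^2]=2E_P\Big[\int_0^T(K_t^n-K_T^n)\,d(-K_t^n)\Big]
\le2NE_P[|K_T^n|]\le2N^2 .
\]
It\^o's formula for $(V^n)^2$ now yields
\[
E_P[\langle M^n\rangle_T]\le E_P\big[\delta_n^2+2\delta_n(|K_T^n|+N)\big]
\le C_N(\varepsilon_n+\sqrt{\varepsilon_n}).
\]
These bounds are uniform in $P$. As $K^n-K=V^n-V_0^n-M^n$, Doob's inequality
gives $\E[\sup_t|K_t^n-K_t|]\to0$. This remains true if each $\gamma^n$ is
replaced by a step process sufficiently close to it in $M_G^1$, and we make this
replacement.

Finally, let $\Phi$ be smooth, non-decreasing, constant near $\pm\infty$, and
equal to the identity on $[-N,0]$. By the chain rule and the positive
homogeneity of $G$, we have $\Phi(K^n)=K^{\tilde\gamma^n}$ with
$\tilde\gamma^n=\Phi'(K^n)\gamma^n\in M_G^p$. The variables
$\sup_t|\Phi(K_t^n)-K_t|$ are uniformly bounded and their $G$-expectations tend
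to $0$. Hence $K^{\tilde\gamma^n}\to K$ in $S_G^p$.
\end{proof}

\renewcommand{\refname}{\large References}
\end{document}
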